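\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Evans--Krylov theory for degenerate/singular equations]{Continuity of the time derivative and Evans--Krylov estimates for degenerate/singular fully nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider viscosity solutions of
$$u_t=|Du|^{\gamma}F(D^2u)+f,$$
where $F$ is uniformly elliptic and convex or concave, and $f$ is H\"older continuous. For every $\gamma>0$, we prove that $u_t$ is continuous, so that $u$ is $C^1$ in space and time. For every $-1<\gamma<0$, we prove that $D^2u$ is H\"older continuous. Both results hold across the critical set of $u$, with interior estimates and without any smoothness of $F$.
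\end{abstract}
\maketitle

\section{Introduction}
We study how much regularity, beyond the H\"older continuity of the gradient, is enjoyed by viscosity solutions of
\begin{equation}\label{eq:main}
u_t=|Du|^{\gamma}F(D^2u)+f,
\end{equation}
where $\gamma>-1$ and $F$ is uniformly elliptic and convex or concave (see Section~\ref{sec:pre}). When $\gamma=0$ and $f$ is H\"older continuous, the Evans--Krylov theorem and its Schauder version give the H\"older continuity of both $u_t$ and $D^2u$. When $\gamma\ne0$, Lee, Lee, and Yun \cite{LLY24} proved the H\"older continuity of $Du$. Solutions are therefore classical away from the critical set $\{Du=0\}$, and the question is which part of the Evans--Krylov theorem holds across this set.

For a suitable $c>0$, the function
\begin{equation}\label{eq:example}
u(x,t)=ct+|x|^{1+\frac1{1+\gamma}}
\end{equation}
solves $u_t=|Du|^\gamma\Delta u$. Thus $D^2u$ may be unbounded if $\gamma>0$. Our first theorem shows that the continuity of $u_t$ survives.

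\begin{theorem}[Degenerate equations]\label{thm:deg}
Assume that $\gamma>0$, $F$ satisfies \ref{F1} and \ref{F2}, and $f\in C^\nu(Q_1)$ for some $\nu\in(0,1)$. Then every bounded viscosity solution $u$ of \eqref{eq:main} in $Q_1$ is continuously differentiable in $(x,t)$. For $X=(x,t)$ and $Y=(y,t')$ in $Q_{1/2}$, we have
\begin{gather*}
|u_t(X)|\le C,\qquad |u_t(X)-u_t(Y)|\le\omega(|X-Y|),\\
|Du(X)-Du(Y)|\le C\big(|x-y|^{\frac1{1+\gamma}}+|t-t'|^{\frac1{2+\gamma}}\big).
\end{gather*}
The constant $C$ and the modulus of continuity $\omega$ depend only on $n$, $\lambda$, $\Lambda$, $\gamma$, $\nu$, $\|u\|_{L^\infty(Q_1)}$, and $\|f\|_{C^\nu(Q_1)}$.
\end{theorem}

Our second theorem is the Evans--Krylov estimate for the Hessian in the whole singular range.

\begin{theorem}[Singular equations]\label{thm:sing}
Assume that $-1<\gamma<0$, $F$ satisfies \ref{F1} and \ref{F2}, and $f\in C^\nu(Q_1)$ for some $\nu\in(0,1)$. Then every bounded viscosity solution $u$ of \eqref{eq:main} in $Q_1$ is twice differentiable in $x$, and
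$$\|D^2u\|_{C^\alpha(Q_{1/2})}\le C.$$
If $f$ is constant, then also $\|u_t\|_{L^\infty(Q_{1/2})}\le C$. Here $\alpha\in(0,1)$ depends only on $n$, $\lambda$, $\Lambda$, $\gamma$, and $\nu$, while $C$ depends in addition on $\|u\|_{L^\infty(Q_1)}$ and $\|f\|_{C^\nu(Q_1)}$.
\end{theorem}

By \eqref{eq:example}, the spatial exponent in Theorem~\ref{thm:deg} is optimal, and the exponent in Theorem~\ref{thm:sing} cannot exceed $|\gamma|/(1+\gamma)$. Our modulus $\omega$ is not explicit. We do not know whether $u_t$ is H\"older continuous for $\gamma>0$, or continuous for $\gamma<0$.

We next review earlier work. Gradient H\"older estimates were proved by Imbert and Silvestre \cite{IS13} for the degenerate elliptic equation $|Du|^\gamma F(D^2u)=f$, and the optimal exponent was found in \cite{ART15}. In the singular elliptic case, the factor $|Du|^{-\gamma}$ can be moved to the right-hand side, and $C^{2,\alpha}$-estimates follow from the uniformly elliptic theory; see \cite{BD10}. This argument does not apply to \eqref{eq:main} until $u_t$ is under control. In the parabolic setting, gradient estimates for the quasilinear equation $u_t=|Du|^\gamma\Delta_p^Nu$ are due to Imbert, Jin, and Silvestre \cite{IJS19}. The fully nonlinear case was treated in \cite{LLY24} for convex and sufficiently smooth $F$, and perturbative results for nonconvex $F$ appear in \cite{Wan26}.

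The result closest to ours is that of Lee, Lian, Yun, and Zhang \cite{LLYZ25}. For $\gamma>0$ and $f=0$, they proved by the Bernstein technique that $u_t$ is bounded, and deduced the gradient estimate of Theorem~\ref{thm:deg} in that case. Lee and Yun \cite{LY26} recently bounded $u_t$ for the normalized $p$-Laplace equation, which corresponds to $\gamma=0$. Sobolev estimates for $u_t$ and $D^2u$ in the quasilinear setting can be found in \cite{FPS23}. These works give neither the continuity of $u_t$ nor a pointwise bound on $D^2u$ at critical points.

Let us describe the proofs. The function $u_t$ solves the linearized equation, whose drift has size $|u_t|/|Du|$. No Harnack inequality is available for it, and the critical set may disconnect the domain.

For $\gamma>0$, we avoid crossing the critical set. If $u_t$ is almost minimal at a noncritical point, then $Du$ is almost stationary there, and Harnack's inequality can be iterated backward along a vertical segment. The average of $u_t$ on this segment is a difference quotient of $u$, which is continuous in $x$. Consequently, $u_t$ cannot approach both its infimum and its supremum at nearby noncritical points. Two barriers then carry this information into the region of small gradient. The second one treats the case where the extremal value of $u_t$ is close to zero, and it uses $u$ itself as a cut-off variable.

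For $\gamma<0$, the drift is too singular for these barriers. We instead maximize a time difference quotient over the base point, the step, and a spatial shift. If the gradient is small relative to the step, the equation rules out the maximum. Otherwise the drift is negligible over a long range of scales, so the quotient hardly changes when the step is doubled, and this rules out the maximum again.

Several ingredients come from earlier work. Powers of $|Du|$ are used to control $u_t$ in \cite{LLYZ25}. The reduction of bounds for $u_t$ to noncritical points, and the comparison of difference quotients there, appear in \cite{LY26}; Lemmas~\ref{lem:A} and \ref{lem:stab} are in the same spirit. The backward propagation of an extremal value of $u_t$ is familiar from the parabolic obstacle problem \cite{BDM06}. We also use the doubling of variables of Ishii and Lions \cite{IL90}, the iteration at critical points of \cite{ART15}, and Caffarelli's perturbation method \cite{CC95}.

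Section~\ref{sec:pre} collects notation and known results. Sections~\ref{sec:deg} and \ref{sec:sing} contain the uniform estimates for regularized degenerate and singular equations, respectively. In Section~\ref{sec:approx}, we include the source term and prove the main theorems.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
We write $X=(x,t)$, $O=(0,0)$, and
$$Q_r(X)=B_r(x)\times(t-r^2,t],\qquad \cC_r(X)=B_r(x)\times(t-r,t].$$
The center is omitted when $X=O$, and $\partial_p$ denotes the parabolic boundary. H\"older norms refer to the Euclidean distance in $\mathbb R^{n+1}$. We set
$$\beta=\frac1{1+\gamma},\qquad q=1+\beta.$$
A constant is \emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$, and $\gamma$. In Section~\ref{sec:approx}, it may also depend on $\nu$. Dependence on these quantities is not displayed.

\subsection{Hypotheses on $F$}
Let $\mathcal M^\pm$ be Pucci's operators with constants $0<\lambda\le\Lambda$.
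\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $F(0)=0$, and $\mathcal M^-(M-N)\le F(M)-F(N)\le\mathcal M^+(M-N)$ for all symmetric matrices $M,N$.
\item\label{F2} $F$ is convex or concave.
\end{enumerate}

\subsection{Viscosity solutions and regularized solutions}
Viscosity solutions are continuous. For $\gamma<0$, they are understood as in \cite{Dem11}.

\begin{definition}
A \emph{regularized solution} is a smooth function $u$ which satisfies
\begin{equation}\label{eq:reg}
u_t=s^\gamma F(D^2u),\qquad s=s[u]\coloneqq(\eps^2+|Du|^2)^{1/2},
\end{equation}
for some parameter $\eps>0$ and some smooth $F$ satisfying \ref{F1} and \ref{F2}. It is \emph{normalized} if $s\le1$. We denote by $\cA$ the class of regularized solutions in $Q_1$ with $\eps<1$ and $|u|\le2$.
\end{definition}

The forms of \eqref{eq:main} and \eqref{eq:reg} are preserved by $u\mapsto-u$ and by the scaling
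\begin{equation}\label{eq:scale}
\hat u(x,t)=\frac{u(x_0+rx,\,t_0+r^2\mu^{-\gamma}t)-u(x_0,t_0)}{r\mu}.
\end{equation}
Under \eqref{eq:scale}, the quantities $\eps$, $Du$, and $s$ are divided by $\mu$, while $u_t$ and $f$ are multiplied by $r\mu^{-1-\gamma}$. The operator becomes $(r/\mu)F((\mu/r)\,\cdot)$, which again satisfies \ref{F1} and \ref{F2}.

\begin{lemma}[\cite{LLY24}]\label{lem:known}
Let $\gamma>-1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u\in\cA$ and $R<1$, then $|Du|\le C(R)$ in $Q_R$.
\item A normalized solution in $Q_1$ satisfies $\osc_{Q_1}u\le C_0$, with $C_0$ universal.
\item Let $u\in C(\overline{Q_1})$ solve \eqref{eq:main} with $|u|\le3/2$ and $|f|\le e/2$, where $0<e\le1/2$. Then there is $w\in\cA$, with parameter $\eps\le e$, such that $|u-w|\le e$ in $Q_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from \cite[Lemmas 4.2 and 4.6]{LLY24}. For (iii), mollify $F$, subtract its value at $0$, and solve \eqref{eq:reg} with boundary values $u$ by \cite[Theorem 4.12]{LLY24}. By the uniform modulus of continuity \cite[Lemma 4.11]{LLY24} and stability, a sequence of these solutions converges uniformly to a solution $\bar u$ of \eqref{eq:main} with $f=0$; see also \cite[Section 2.2]{LLYZ25}. The functions $u\mp(1+t)e/2$ are a subsolution and a supersolution of that equation. The comparison principle \cite[Theorem 1]{Dem11} gives $|u-\bar u|\le e/2$.
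\end{proof}

We use the Krylov--Safonov H\"older estimate and Harnack inequality for linear uniformly parabolic equations with bounded coefficients \cite[Chapter VII]{Lie96}. We also use the Schauder estimate of \cite{Wan92}: if $F$ satisfies \ref{F1} and \ref{F2}, and $c>0$, $1/c$, and $f$ belong to $C^\nu(Q_1)$, then viscosity solutions of $v_t=c(X)F(D^2v)+f$ satisfy
\begin{equation}\label{eq:schauder}
\|v_t\|_{C^\alpha(Q_{1/2})}+\|D^2v\|_{C^\alpha(Q_{1/2})}\le C\big(\|v\|_{L^\infty(Q_1)}+\|f\|_{C^\nu(Q_1)}\big).
\end{equation}
Here $\alpha$ and $C$ depend only on $n$, $\lambda$, $\Lambda$, $\nu$, and the norms of $c$ and $1/c$. Finally, we record the elementary inequality
\begin{equation}\label{eq:interp}
|Dv(x)|\le r^{-1}\osc_{B_r(x)}v+\sup_{B_r(x)}|Dv-Dv(x)|.
\end{equation}

\subsection{Consequences of a bound on $u_t$}
\begin{lemma}\label{lem:holder}
There are universal $\alpha_0\in(0,1)$ and $N,C\ge1$ with the following property. Let $u$ be a regularized solution in $Q_1$ with $\eps\le1$, $|u|\le4$, and $|u_t|\le1$. Then
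\begin{equation}\label{eq:gradholder}
\|Du\|_{C^{\alpha_0}(B_{7/8}\times(-1,0])}\le C.
\end{equation}
If $u$ is normalized, then also
\begin{equation}\label{eq:nondeg}
|u_t(Y)-u_t(O)|\le Cs(O)^{-N}|Y|^{\alpha_0}\quad\text{for }Y\in Q_1.
\end{equation}
\end{lemma}
\begin{proof}
Fix $t$. If $\gamma>0$, then $U=u(x,t)+\eps x_{n+1}$ solves
$$|DU|^\gamma\big(F(D_x^2U)+\lambda U_{n+1,n+1}\big)=u_t$$
in $n+1$ space variables. By \cite[Theorem 1]{IS13}, bounded solutions of such equations with bounded right-hand side have interior $C^{1,\alpha}$-estimates. If $\gamma<0$, then $|F(D^2u)|\le2+|Du|$, and the same conclusion follows from \cite[Theorem 8.3]{CC95}, after absorbing the gradient term by interpolation. Applying \eqref{eq:interp} to $u(\cdot,t)-u(\cdot,t')$ with $r=|t-t'|^{1/2}/16$ gives \eqref{eq:gradholder}.

Now let $\mu=s(O)\le1$ and $r=c\mu^{N_0}$, where $N_0=\max\{1/\alpha_0,1+|\gamma|\}$ and $c$ is small. By \eqref{eq:gradholder}, the function $\hat u$ in \eqref{eq:scale} satisfies $1/2\le s[\hat u]\le2$ and $|\hat u_t|\le1$ in $Q_1$. Hence $\hat u_t$ solves the linear equation \eqref{eq:lin} below with universal ellipticity and bounded drift. The Krylov--Safonov estimate gives \eqref{eq:nondeg} in the corresponding cylinder, after decreasing $\alpha_0$. Outside this cylinder, \eqref{eq:nondeg} is trivial for large $N$.
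\end{proof}

Here and below, the linearized equation is obtained by differentiating \eqref{eq:reg}:
\begin{equation}\label{eq:lin}
\cL u_t=\cL D_ku=0,\qquad \cL v\coloneqq a^{ij}D_{ij}v+b\cdot Dv-v_t,
\end{equation}
where $a^{ij}=s^\gamma F_{ij}(D^2u)$ and $b=\gamma s^{-2}u_tDu$.

\section{Uniform estimates for degenerate equations}\label{sec:deg}
In this section, $\gamma>0$. With $H\coloneqq s^\gamma|D^2u|$, we have
\begin{equation}\label{eq:H}
|u_t|\le CH,\qquad |b|\le CH/s,\qquad |\cL u|\le CH.
\end{equation}
For $\theta>0$, the Hessian of $p\mapsto(\eps^2+|p|^2)^{(1+\theta)/2}$ at $p=Du$ is at least $\min\{1,\theta\}s^{\theta-1}I$. Therefore \eqref{eq:lin} gives
\begin{equation}\label{eq:convex}
\cL s^{1+\theta}\ge\lambda\min\{1,\theta\}\,s^{\theta-1-\gamma}H^2.
\end{equation}

\subsection{Maximum principles in the region of small gradient}
The first lemma is due to \cite{LLYZ25}. We include a short proof.

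\begin{lemma}\label{lem:bounddeg}
A normalized solution in $Q_1$ satisfies $|u_t|\le C$ in $Q_{1/2}$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a cut-off function which equals $1$ in $Q_{1/2}$ and vanishes outside $Q_{3/4}$. Put $A=\max\zeta|u_t|$ and $Z=\zeta^2u_t^2+BAs^{1+\gamma}$, where $B\ge1$. If $A>B$, then $Z$ attains its maximum over $\overline{Q_{3/4}}$ at a point where $\zeta u_t\ne0$. By Young's inequality and \eqref{eq:H},
$$\cL(\zeta^2u_t^2)\ge u_t^2\big(\cL\zeta^2-8a^{ij}D_i\zeta D_j\zeta\big)\ge-Cu_t^2(1+\zeta H/s)\ge-CAH^2/s.$$
By \eqref{eq:convex}, $\cL Z>0$ at that point if $B$ is universally large. This is impossible, so $A\le B$.
\end{proof}

The next two lemmas transfer lower bounds for $u_t$ from $\{s\ge\delta\}$ to the whole of a smaller cylinder. It is essential that $\delta$ does not depend on the size $\eta$ of the improvement.

\begin{lemma}[Barrier away from $u_t=0$]\label{lem:A}
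Let $r,\delta,\ell\in(0,1]$, $m\in\mathbb R$, and $\eta>0$. Suppose that a regularized solution $u$ satisfies, in $\overline{\cC_r}$,
$$u_t\ge m,\qquad u_t\ge m+\eta\ \text{ where }s\ge\delta,\qquad |u_t|\ge\ell\ \text{ where }u_t<m+\eta.$$
Then $u_t\ge m+\eta(1-C_1\ell^{-2}r^{-2}\delta)$ in $\cC_{r/2}$, where $C_1$ is universal.
\end{lemma}
\begin{proof}
Choose $0\le\zeta\le1$ with $\zeta=0$ in $\cC_{r/2}$, $\zeta=1$ on $\partial_p\cC_r$, and $|\cL\zeta|\le Cr^{-2}(1+H/s)$ where $s\le1$. With $B=C_1\ell^{-2}r^{-2}$, consider
$$Z=u_t-m-\eta\big(1-\zeta-B(\delta^{1+\gamma}-s^{1+\gamma})\big)\quad\text{on }\overline{\cC_r}\cap\{s\le\delta\}.$$
We have $Z\ge0$ on $\partial_p\cC_r$ and on $\{s=\delta\}$. At a negative minimum, $\cL Z\ge0$ and $u_t<m+\eta$, so that $H\ge c\ell$. Then \eqref{eq:convex} yields
$$\cL Z=\eta(\cL\zeta-B\cL s^{1+\gamma})\le\eta\big(C\ell^{-2}r^{-2}-cB\big)H^2/s<0$$
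for large $C_1$. Hence $Z\ge0$, and the conclusion follows.
\end{proof}

\begin{lemma}[Barrier across $u_t=0$]\label{lem:B}
For $r\in(0,1/2]$, there is $\delta=\delta(r)\in(0,1/2]$ such that, for every $\eta\in(0,1)$, there are $m_0\in(0,\eta)$ and $\rho>0$, depending on $r$ and $\eta$, with the following property. Let $u$ be normalized in $Q_1$ with $|u_t|\le1$ and $u(O)=0$. Suppose that
$$\Omega\coloneqq\{-1/2\le t\le0,\ |x|^2+u^2\le r^2\}$$
does not meet $\{t=-1/2\}$. If $u_t\ge-m_0$ in $\Omega$ and $u_t\ge\eta$ in $\Omega\cap\{s\ge\delta\}$, then $u_t\ge m_0$ in $\cC_\rho$.
\end{lemma}
\begin{proof}
Let $\theta=\gamma/2$, and fix an odd integer $k\ge3$ with $(k-1)\theta\ge2$. For $h\in(0,1/2]$ to be chosen, set $m_0=\frac\eta2(h/2)^k$ and
$$\xi=h-2r^{-2}(|x|^2+u^2),\qquad \Psi=\xi^k-t|\xi|^k+(1-t)s^{1+\theta},\qquad Z=u_t-\frac\eta2\Psi.$$
In $\Omega$ we have $|\xi|\le2$. Moreover, $\xi^k-t|\xi|^k$ has the sign of $\xi$, and its modulus lies between $\frac12|\xi|^k$ and $\frac32|\xi|^k$. Constants in this proof may depend on $r$, but not on $h$ or $\eta$.

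We claim that $Z>0$ in $E=\Omega\cap\{s\le\delta\}$. Where $s=\delta$, we have $\Psi\le3/2$ and so $Z>0$. At points of $E$ where $|x|^2+u^2=r^2$, we have $\Psi\le-1/4$ and so $Z\ge\eta/8-m_0>0$. If the claim fails, take a point of $E\cap\{Z\le0\}$ with the smallest time. A backward neighborhood of this point lies in $E$. Thus, at this point,
$$u_t=\frac\eta2\Psi\qquad\text{and}\qquad\cL\Psi\le0.$$

Write $y=|\xi|$. By \eqref{eq:H}, $|D\xi|\le C$ and $|\cL\xi|\le C(s^\gamma+H/s)$. Together with \eqref{eq:convex}, this gives
$$0\ge\cL\Psi\ge y^k+s^{1+\theta}+cs^{-1-\theta}H^2-Cy^{k-2}s^{2\theta}-Cy^{k-1}H/s.$$
Since $k\theta\ge2+\theta$, Young's inequality yields $Cy^{k-2}s^{2\theta}\le y^k+C'\delta s^{1+\theta}$. For small $\delta$, we obtain
$$\tfrac12s^{1+\theta}+cs^{-1-\theta}H^2\le Cy^{k-1}H/s.$$
In particular, $y,H>0$. The left-hand side is at least $c'H$, so $s\le Cy^{k-1}$. Using $(k-1)\theta\ge2$ and $y\le2$, we deduce
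$$H\le Cs^\theta y^{k-1}\le Cy^{k+1},\qquad s^{1+\theta}\le\delta^{\theta/2}s^{1+\theta/2}\le C\delta^{\theta/2}y^k.$$
We fix $\delta$ so small that $\frac32s^{1+\theta}\le y^k/4$. Then $\Psi$ has the sign of $\xi$, and
$$\eta y^k/8\le|u_t|\le CH\le Cy^{k+1}.$$
Hence $y\ge c_1\eta$ for some $c_1\in(0,1)$. Choose $h=c_1\eta/2$. Since $\xi\le h$, we must have $\xi\le-2h$. It follows that $u_t\le-\eta h^k<-m_0$, a contradiction.

The claim gives $u_t\ge m_0$ in $\Omega\cap\{\xi\ge h/2\}$. Since $|u|\le|x|+|t|$, this set contains $\cC_\rho$ when $20\rho^2\le hr^2$.
\end{proof}

\subsection{Reduction of the oscillation}
\begin{lemma}[Propagation along vertical segments]\label{lem:vertical}
For $\delta,\omega\in(0,1)$, there is $\eta\in(0,1)$ with the following property. Let $u$ be normalized in $Q_1$ with $|u_t|\le1$, and let $m=\inf_{Q_1}u_t$. If $X_0\in\overline{\cC_{1/2}}$ satisfies $s(X_0)\ge\delta$ and $u_t(X_0)\le m+\eta$, then
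$$I(X_0)\coloneqq\int_{-1/2}^{t_0}\big(u_t(x_0,t)-m\big)\,dt\le\omega.$$
\end{lemma}
\begin{proof}
By \eqref{eq:gradholder}, we can fix $r\le1/16$ with $4r^2\le\omega$ such that $Du$ oscillates by at most $\delta/8$ in $Q_{2r}(Y)$ whenever $Y\in\overline{B_{1/2}}\times[-3/4,0]$. Put $z=u_t-m\ge0$, $t_j=t_0-jr^2$, and $X_j=(x_0,t_j)$.

Suppose that $t_j\ge-1/2$ and that $s(X_i)\ge\delta/2$ for all $i\le j$. Then $s\ge\delta/4$ in each $Q_{2r}(X_i)$, so $\cL$ is uniformly parabolic there with bounded drift. By Harnack's inequality, $z\le Az(X_i)$ in $B_r(x_0)\times[t_{i+2},t_{i+1}]$, where $A=A(\delta)\ge1$. Consequently,
\begin{equation}\label{eq:tube}
0\le z\le A^{j+1}\eta\quad\text{in }B_r(x_0)\times[t_{j+2},t_1].
\end{equation}
Thus $v=u(\cdot,t_1)-u(\cdot,t_{j+1})$ oscillates by at most $A^{j+1}\eta$ in $B_r(x_0)$. By \eqref{eq:interp},
$$|Dv(x_0)|\le A^{j+1}\eta/r+\delta/4\le3\delta/8$$
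if $\eta$ is small, because $j\le r^{-2}$. Since $s(X_1)\ge7\delta/8$, we get $s(X_{j+1})\ge\delta/2$.

By induction, \eqref{eq:tube} holds as long as $t_j\ge-1/2$. The interval $[t_1,t_0]$ contributes at most $2r^2\le\omega/2$ to $I(X_0)$, and the rest contributes at most $\omega/2$ for small $\eta$.
\end{proof}

\begin{lemma}\label{lem:osc}
For $\omega\in(0,1)$, there are $\rho,\eta_0>0$ with the following property. If $u$ is normalized in $Q_1$, $|u_t|\le1$, and $\osc_{Q_1}u_t\ge\omega$, then
$$\osc_{\cC_\rho}u_t\le\osc_{Q_1}u_t-\eta_0.$$
\end{lemma}
\begin{proof}
Assume that $u(O)=0$, and keep the notation of Lemma~\ref{lem:vertical}. The values of $I(O)$ for $u$ and for $-u$ add up to $\frac12\osc_{Q_1}u_t$. We may therefore assume that $I(O)\ge\omega/4$. Let $r=\omega/32$. From
$$I(x,t)=u(x,t)-u(x,-1/2)-m(t+1/2),$$
we see that $I\ge\omega/8$ in $\overline{\cC_r}$. If $|m|\le r$, then also $I\ge\omega/8$ in the set $\Omega$ of Lemma~\ref{lem:B}. In that case $\Omega$ does not meet $\{t=-1/2\}$, where $I=0$. By Lemma~\ref{lem:vertical}, for each $\delta$ there is $\eta(\delta)\in(0,1)$ such that
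\begin{equation}\label{eq:good}
u_t\ge m+\eta(\delta)\quad\text{in }\overline{\cC_{1/2}}\cap\{I\ge\omega/8\}\cap\{s\ge\delta\}.
\end{equation}

Take $\delta_1=\delta(r)$ from Lemma~\ref{lem:B}, and let $m_0$ and $\rho$ correspond to $\eta=\eta(\delta_1)/2$. Set $\ell=\frac12\min\{r,m_0/2\}$. If $|m|\le2\ell$, then \eqref{eq:good} and Lemma~\ref{lem:B} give $u_t\ge m_0\ge m+2\ell$ in $\cC_\rho$.

If $|m|>2\ell$, choose $\delta_2\in(0,1)$ with $C_1\ell^{-2}r^{-2}\delta_2\le1/2$, and put $\eta=\min\{\eta(\delta_2),\ell\}$. Then $|u_t|\ge\ell$ where $u_t<m+\eta$. By \eqref{eq:good} and Lemma~\ref{lem:A}, $u_t\ge m+\eta/2$ in $\cC_{r/2}$. In both cases the infimum has increased by an amount depending only on $\omega$.
\end{proof}

\subsection{Uniform continuity of $u_t$}
To iterate Lemma~\ref{lem:osc}, we use the scaling $\mu=r^\beta$, which leaves $u_t$ unchanged. The next lemma keeps the rescaled solutions normalized.

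\begin{lemma}\label{lem:gap}
There are universal $\tau,\sigma\in(0,1/4)$ such that, if $u\in\cA$, $|u_t|\le\sigma$ in $Q_{1/2}$, and $s(O)\le\sigma$, then $s\le\tau^\beta/4$ in $B_\tau\times(-1/4,0]$.
\end{lemma}
\begin{proof}
Consider a sequence of such solutions with $\sigma\to0$. Their parameters tend to zero. By \eqref{eq:gradholder}, a subsequence converges together with its gradients, uniformly in $B_{3/8}\times(-1/4,0]$, to a function $v(x)$ with $|v|\le2$ and $Dv(0)=0$. We may assume that the operators converge to some $F_\infty$ satisfying \ref{F1} and \ref{F2}. Then $|Dv|^\gamma F_\infty(D^2v)=0$ in the viscosity sense, which implies $F_\infty(D^2v)=0$ by \cite[Lemma 6]{IS13}. The Evans--Krylov theorem gives $|Dv(x)|\le C|x|$ in $B_{1/4}$, with $C$ universal. Since $\beta<1$, we can fix $\tau$ with $C\tau<\tau^\beta/4$. The lemma follows by contradiction.
\end{proof}

\begin{theorem}\label{thm:modulus}
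For every $\omega\in(0,1)$, there is $r>0$ such that every normalized solution in $Q_1$ with $|u_t|\le\sigma$ satisfies $\osc_{Q_r}u_t\le\omega$.
\end{theorem}
\begin{proof}
Assume that $u(O)=0$, and put $u_k(x,t)=\tau^{-kq}u(\tau^kx,\tau^{kq}t)$. Let $K$ be the first index with $s[u_K](O)>\sigma$. By Lemma~\ref{lem:gap}, $u_k$ is normalized in $Q_1$ for every $k\le K$. Take $\rho,\eta_0$ from Lemma~\ref{lem:osc}, and choose $J$ with $\tau^J\le\rho$. As long as $k\le K$ and $\osc_{Q_1}\partial_tu_k\ge\omega$, this oscillation decreases by $\eta_0$ after $J$ further steps. Thus there is $k_0=k_0(\omega)$ such that either $\osc_{Q_1}\partial_tu_{k_0}\le\omega$ or $K\le k_0$. In the latter case, we apply \eqref{eq:nondeg} to $u_K$.
\end{proof}

\section{Uniform estimates for singular equations}\label{sec:sing}
In this section, $\kappa\coloneqq-\gamma\in(0,1)$. Then $q=(2-\kappa)/(1-\kappa)$, and \eqref{eq:reg} reads
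\begin{equation}\label{eq:sing}
F(D^2u)=s^\kappa u_t.
\end{equation}
We work with the difference quotients
$$w_h(x,t)\coloneqq\frac{u(x,t)-u(x,t-h)}h.$$

\subsection{Difference quotients near points of large gradient}
\begin{lemma}\label{lem:large}
For $b\in(1/q,1)$ and $L\ge1$, there are $c_0,h_0>0$ with the following property. Let $u$ be normalized in $Q_1$ with $|u_t|\le L$. If $0<h\le h_0$ and
\begin{equation}\label{eq:large}
h^{2b}\sup_{B_{h^b}}s(\cdot,0)^\kappa\ge h,
\end{equation}
then $|w_{2h}(O)-w_h(O)|\le h^{c_0}$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $b$ and $L$. Write $w=w_h$, and subtract the equations \eqref{eq:sing} at the times $t$ and $t-h$. Since $|s(x,t)^\kappa-s(x,t-h)^\kappa|\le(h|Dw|)^\kappa$, we obtain
\begin{equation}\label{eq:dq}
|A^{ij}D_{ij}w-s^\kappa w_t|\le Lh^{\kappa-1}|Dw|^\kappa,\qquad\lambda I\le(A^{ij})\le\Lambda I.
\end{equation}
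Fix $b'\in(1/q,b)$, and put $e=Lh^{\kappa-1+(2-\kappa)b'}$. The exponent is positive, so we may assume that $e\le1$. For $r\le h^{b'}$, define
$$\mu(r)=\sup_{B_r}s(\cdot,0),\qquad T(r)=r^2\mu(r)^\kappa,\qquad \omega(r)=\osc_{B_r\times[-T(r),0]}w.$$
By \eqref{eq:large}, $T(r)\ge h$ for $r\ge h^b$. We call $r\in[h^b,h^{b'}]$ a \emph{doubling radius} if $\mu(r)\le\Gamma\mu(r/4)$. The constant $\Gamma$ is fixed in Step 2, in terms of $\kappa$, $b$, and $b'$ only.

\smallskip
\noindent\textbf{(Step 1: Decay at a doubling radius.)}
Let $\hat u$ be given by \eqref{eq:scale} with $\mu=\mu(r)$. Put $\hat s=s[\hat u]$ and $\hat w(x,t)=w(rx,T(r)t)$. Since
$$(r\mu^{\kappa-1})^\kappa=r^{2-\kappa}T(r)^{\kappa-1}\le r^{2-\kappa}h^{\kappa-1}\le e/L\le1,$$
we have $|\hat u_t|\le1$ in $Q_1$, and \eqref{eq:dq} becomes
\begin{equation}\label{eq:dq2}
|A^{ij}D_{ij}\hat w-\hat s^\kappa\hat w_t|\le e(1+|D\hat w|)\quad\text{in }Q_1.
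\end{equation}
Moreover, $\hat s(\cdot,0)\le1$ in $B_1$, so $|\hat u|\le2$. By \eqref{eq:gradholder}, $\hat s$ is uniformly bounded and H\"older continuous in $B_{7/8}\times(-1,0]$.

There is $x_1\in\overline{B_{1/4}}$ with $\hat s(x_1,0)\ge1/\Gamma$. Hence \eqref{eq:dq2} is uniformly parabolic in a cylinder of fixed size centered at $(x_1,0)$. Suppose that $\omega\coloneqq\omega(r)\ge C_2e$, where $C_2$ is large. One of the nonnegative functions $\hat w-\inf_{Q_1}\hat w$ and $\sup_{Q_1}\hat w-\hat w$, call it $v$, is at least $\omega/2$ at $(x_1,0)$. By the Krylov--Safonov estimate, $v\ge\omega/8$ in $\overline{Q_\varrho(x_1,0)}$ for some fixed $\varrho\le1/8$.

To spread this bound, we only need the upper bound on $\hat s$. Let
$$\chi=|x-x_1|^2-t/\varrho^2,\qquad\phi=\exp(-B\chi)-\exp(-B/4),$$
and let $G=\{\chi<1/4,\ |x-x_1|>\varrho,\ t\le0\}\subset B_{3/4}\times(-\varrho^2,0]$. For large $B$,
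$$A^{ij}D_{ij}\phi-\hat s^\kappa\phi_t-|D\phi|\ge\exp(-B\chi)\big(4\lambda B^2\varrho^2-CB\varrho^{-2}\big)\ge c>0\quad\text{in }G.$$
The function $v-\omega\phi/8$ is nonnegative on the parabolic boundary of $G$. At a negative minimum, we would have $A^{ij}D_{ij}v-\hat s^\kappa v_t\ge|Dv|+c\omega/8$, which contradicts \eqref{eq:dq2} for large $C_2$. Thus $v\ge\omega\phi/8$ in $G$. Since $\chi\le13/64$ in $Q_{\varrho/4}$, we get $v\ge c\omega$ there. As $T(\varrho r/4)\le(\varrho/4)^2T(r)$, every doubling radius satisfies
\begin{equation}\label{eq:decay}
\omega(\varrho r/4)\le\max\{(1-c)\omega(r),C_2e\}.
\end{equation}

\smallskip
\noindent\textbf{(Step 2: Counting doubling radii.)}
Consider the radii $4^{-j}h^{b'}$ for $0\le j<J\coloneqq\lfloor(b-b')\log_4(1/h)\rfloor$. Since $h^{1/\kappa}\le\mu\le1$ on $[h^b,h^{b'}]$, at most $\log(1/h)/(\kappa\log\Gamma)$ of them fail to be doubling. We fix $\Gamma$ so that this number is at most $J/2$ for small $h$. The function $\omega$ is nondecreasing and bounded by $2L$. Iterating \eqref{eq:decay} along a fixed proportion of these radii gives $\omega(h^b)\le h^{c_0}$ for some $c_0>0$ and all small $h$. Finally, $T(h^b)\ge h$, so
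\[|w_{2h}(O)-w_h(O)|=\tfrac12|w(0,-h)-w(0,0)|\le\omega(h^b).\qedhere\]
\end{proof}

\subsection{Uniform Lipschitz estimates in time}
\begin{theorem}\label{thm:boundsing}
A normalized solution in $Q_1$ satisfies $|u_t|\le C$ in $Q_{1/2}$.
\end{theorem}
\begin{proof}
Fix $a\in(1/q,1-\kappa)$. Since $2/q+\kappa(1-1/q)=1$, we can choose $\theta>0$ so small that $b=1/q+\theta$ satisfies
\begin{equation}\label{eq:exponents}
b\le a-\theta,\qquad 2b+\kappa(1-a+2\theta)\le1.
\end{equation}
In particular, $2\theta<a$. Next choose an even integer $k$ with
\begin{equation}\label{eq:k}
k\ge2+1/\theta,\qquad(1-\kappa)(k-q)\ge ak.
\end{equation}
Let $L=2(k+C_0+4)$, with $C_0$ from Lemma~\ref{lem:known}. Take $c_0,h_0$ from Lemma~\ref{lem:large}, and put $\vartheta=\frac12\min\{c_0,\theta\}$. Finally, fix $\delta\le\min\{h_0,1/2\}$ such that
\begin{equation}\label{eq:delta}
(2^\vartheta-1)h^\vartheta>h^{c_0}+h^\theta\quad\text{for }0<h\le\delta.
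\end{equation}
All these constants are universal.

\smallskip
\noindent\textbf{(Step 1: An auxiliary function.)}
Let $d(X)=3/4-\max\{|x|,|t|^{1/2}\}$, and let $X_0$ maximize $d|u_t|$ over $\overline{Q_{3/4}}$. Denote the maximum by $LR$. We must bound $R$, so suppose that it is large. We have $|u_t|\le2|u_t(X_0)|$ in $Q_{d(X_0)/2}(X_0)$. Apply \eqref{eq:scale} at $X_0$ with $\mu=1$ and $r=L/(2|u_t(X_0)|)$, and change the sign if necessary. We obtain a normalized solution, still denoted by $u$, with
$$|u_t|\le L\ \text{ in }Q_R,\qquad u_t(O)=L/2.$$
For $(y,t)\in\overline{Q_{R/2}}$ and $0<h\le1$, define
\begin{gather*}
\psi(z,h)=h^{1+\theta}\Big(\frac{|z|}{\delta h^a}\Big)^k,\qquad\zeta(y,t)=\frac{8L(|y|^2-t)}{R^2},\\
g(y,t,h)=\frac1h\max_{|x-y|\le1}\big\{u(x,t)-u(y,t)-\psi(x-y,h)\big\}\ge0,\\
W(y,t,h)=w_h(y,t)+h^\vartheta+\min\{g(y,t,h),h^\theta\}-\zeta(y,t).
\end{gather*}
The function $W$ extends continuously to $h=0$ as $u_t-\zeta$. Let $W_*\ge L/2$ be its maximum, attained at $(y,t,h)$. We have $h>0$, because $u$ is smooth and $\vartheta<1$. We have $h<1$, because $W\le C_0+2$ for $h=1$. Also $(y,t)\notin\partial_pQ_{R/2}$, where $\zeta\ge2L$.

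Let $x$ realize the maximum in $g(y,t,h)$, and now write $d=|x-y|$ and $\psi=\psi(x-y,h)$. Then $\psi\le u(x,t)-u(y,t)\le d$. Hence $d^{k-1}\le\delta^kh^{ak-1-\theta}$, and \eqref{eq:k} gives
\begin{equation}\label{eq:d}
d\le\delta h^{a-\theta}.
\end{equation}

\smallskip
\noindent\textbf{(Step 2: The case $u(x,t)-u(y,t)\ge h^{1+\theta}$.)}
Here $h^{1+\theta}\le d$, so \eqref{eq:d} yields $h\le h^{1-a+2\theta}\le\delta$. Moreover, $d<h^b$, and $s(\cdot,t)\ge h^{1-a+2\theta}$ at some point between $x$ and $y$. By \eqref{eq:exponents}, Lemma~\ref{lem:large} applies at $(y,t)$. Together with \eqref{eq:delta}, it gives
$$W(y,t,2h)-W(y,t,h)\ge(2^\vartheta-1)h^\vartheta-h^{c_0}-h^\theta>0.$$
This contradicts maximality.

\smallskip
\noindent\textbf{(Step 3: The case $u(x,t)-u(y,t)<h^{1+\theta}$.)}
Here $\psi<h^{1+\theta}$ and $g<h^\theta$. The truncation in $W$ is therefore inactive near $(y,t,h)$, and the smooth function
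$$u(x,t)-u(y,t-h)-\psi(x-y,h)+h^{1+\vartheta}-h\big(\zeta(y,t)+W_*\big)$$
has a local maximum, equal to $0$, at our point $(x,y,t,h)$. Write $X_1=(x,t)$, $X_2=(y,t-h)$, and $s_i=s(X_i)$. Differentiation in $h$, and one-sided differentiation in $t$, give
\begin{gather*}
u_t(X_2)=W_*+\zeta-(ak-1-\theta)\psi/h-(1+\vartheta)h^\vartheta\ge L/2-k-2\ge2,\\
u_t(X_1)\ge u_t(X_2)-Ch/R\ge1.
\end{gather*}
Differentiation in $x$ and $y$ gives $p\coloneqq Du(X_1)=D\psi$ and $Du(X_2)=p-hD\zeta$. Thus $s_2\le s_1+Ch/R$. The matrices $M_1=D^2u(X_1)$ and $M_2=D^2u(X_2)+hD^2\zeta$ satisfy
\begin{equation}\label{eq:matrix}
M_1\xi\cdot\xi-M_2\xi'\cdot\xi'\le A|\xi-\xi'|^2\quad\text{for all }\xi,\xi'\in\mathbb R^n,
\end{equation}
where $A$ is the operator norm of $D^2\psi$.

By \eqref{eq:sing}, $F(M_1)\ge s_1^\kappa$. Hence the largest eigenvalue $m$ of $M_1$ is at least $cs_1^\kappa>0$. Taking $\xi'=0$ in \eqref{eq:matrix} gives $m\le A$. In particular, $d>0$ and $A=(k-1)|p|/d$. It follows that $|p|^\kappa\le C|p|/d$, that is,
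\begin{equation}\label{eq:p}
s_1\ge|p|\ge cd^\beta.
\end{equation}
Taking $\xi=\xi'$ in \eqref{eq:matrix} gives $M_1\le M_2$. Taking for $\xi'$ a unit eigenvector of $M_1$ for $m$, and $\xi=(1+m/A)\xi'$, gives $(M_2-M_1)\xi'\cdot\xi'\ge m^2/A$. Therefore,
$$F(M_2)-F(M_1)\ge\lambda m^2/A\ge cs_1^{2\kappa-1}d.$$
On the other hand, \eqref{eq:sing} and the concavity of $s\mapsto s^\kappa$ yield
$$F(M_2)-F(M_1)\le(s_2^\kappa-s_1^\kappa)u_t(X_2)+Ch/R\le Cs_1^{\kappa-1}h/R.$$
Hence $s_1^\kappa d\le Ch/R$. By \eqref{eq:p} and $1+\kappa\beta=\beta$, we obtain $d\le C(h/R)^{1-\kappa}$.

Finally, \eqref{eq:p} also gives $k\psi=|p|d\ge cd^q$, and so $d^{k-q}\ge c\delta^kh^{ak}$. By \eqref{eq:k}, the last two bounds on $d$ imply
$$c\delta^k\le CR^{-(1-\kappa)(k-q)}.$$
Thus $R$ is universally bounded.
\end{proof}

\section{Regularity via approximations}\label{sec:approx}
\subsection{Uniform estimates and noncritical points}
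\begin{lemma}\label{lem:uniform}
Let $\gamma\ne0$. There is a universal $L\ge1$ such that every $w\in\cA$ satisfies, in $Q_{3/4}$,
\begin{gather}
s+|w_t|+[Dw]_{C^{\alpha_0}}\le L,\label{eq:U1}\\
|w_t(X)-w_t(Y)|\le Ls(X)^{-N}|X-Y|^{\alpha_0}\quad\text{if $Y$ is not later than $X$}.\label{eq:U2}
\end{gather}
If $\gamma>0$, then $w_t$ has a universal modulus of continuity $\omega_0$ in $Q_{3/4}$. If $\gamma<0$, then $\|w(\cdot,t)\|_{C^{2,\alpha}(B_{1/2})}\le L$ for $t\in(-1/4,0]$, with $\alpha\in(0,1)$ universal.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:known}(i), a universal rescaling around any point of $Q_{3/4}$ is normalized. By Lemma~\ref{lem:bounddeg} or Theorem~\ref{thm:boundsing}, a further rescaling with $\mu=1$ makes the time derivative as small as we wish. Lemma~\ref{lem:holder} and Theorem~\ref{thm:modulus} then give all assertions but the last.

Let $\gamma=-\kappa<0$, and fix $t$. For $x,y\in B_{3/4}$ and $\rho=|x-y|$, the function $g=s^\kappa w_t$ satisfies
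$$|g(x)-g(y)|\le C\rho^{\kappa\alpha_0}+C\min\{s(x)^\kappa,s(x)^{-N}\rho^{\alpha_0}\}\le C\rho^{\kappa\alpha_0/(N+\kappa)}.$$
Thus $F(D^2w)=g$ has a H\"older continuous right-hand side, and the elliptic $C^{2,\alpha}$-estimate \cite[Theorems 6.6 and 8.1]{CC95} applies.
\end{proof}

\begin{lemma}\label{lem:flat}
There is a universal $\alpha\in(0,1)$ such that, for every $\ell\in(0,1)$, there are $\bar e,\bar r,C>0$ with the following property. Let $u$ solve \eqref{eq:main} in $Q_1$ with $|f|\le\bar e$ and $[f]_{C^\nu}\le1$. If $|u-w|\le\bar e$ for some $w\in\cA$ with $|Dw(O)|\ge\ell$, then
$$\|u_t\|_{C^\alpha(Q_{\bar r})}+\|D^2u\|_{C^\alpha(Q_{\bar r})}\le C.$$
\end{lemma}
\begin{proof}
We first improve flatness. Suppose that a solution $u\in C(\overline{Q_1})$ satisfies
\begin{equation}\label{eq:flat}
|u-P|\le\vartheta,\qquad|f|\le\vartheta^2\quad\text{in }Q_1,
\end{equation}
where $P(x)$ is affine, $3/4\le|DP|\le5/4$, and $\vartheta$ is universally small. We may assume that $P(0)=0$. Lemma~\ref{lem:known}(iii) gives $v\in\cA$ with $|u-v|\le2\vartheta^2$ and $\eps\le2\vartheta^2$. By \eqref{eq:interp} and \eqref{eq:U1}, $1/2\le s[v]\le2$ in $Q_{1/2}$. We can therefore apply \eqref{eq:schauder} to $v-P$ with the coefficient $s[v]^\gamma$. This gives an affine $P'$ with $|DP'-DP|\le C\vartheta$ and
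$$|u-P'|\le C\vartheta\rho^2+2\vartheta^2\le\vartheta\rho/2\quad\text{in }Q_\rho$$
for a universal $\rho\le1/4$. Thus $u(\rho x,\rho^2t)/\rho$ satisfies \eqref{eq:flat} with $\vartheta/2$. The changes of slope are summable, so the step can be repeated indefinitely if initially $|DP|=1$.

Now let $u$ be as in the statement. Apply \eqref{eq:scale} with $\mu=|Dw(O)|\in[\ell,L]$. By \eqref{eq:U1}, if first $r$ and then $\bar e$ are small, the rescaled solution satisfies \eqref{eq:flat} in $Q_2$ with $|DP|=1$. The iteration at every point of $Q_{1/2}$ shows that its gradient is H\"older continuous there, with universal exponent and norm, and has length between $3/4$ and $5/4$. We conclude by applying \eqref{eq:schauder} with $c=|Du|^\gamma$.
\end{proof}

For $\gamma>0$, we also need to compare the time derivatives of two nearby solutions. The modulus $\omega_0$ alone would not give summable errors. The following lemma does.

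\begin{lemma}[Stability of the values of $w_t$]\label{lem:stab}
Let $\gamma>0$. There is a universal $\theta>0$ such that, for every $\ell\in(0,1)$ and $0<e\le e(\ell)$, the following holds. Let $w,v\in\cA$ satisfy $|w-v|\le e$, and suppose that the parameter of $v$ is at most $e$. If $X\in Q_{1/2}$ and $|v_t(X)|\ge\ell$, then there is $Y\in Q_{3/4}$ with
$$|Y-X|\le2e^\theta,\qquad|w_t(Y)-v_t(X)|\le e^\theta.$$
\end{lemma}
\begin{proof}
Fix $\theta$ with $(4N+1)\theta<\alpha_0/2$, and put $r=e^\theta$ and $\delta=r^4$. For small $e$, Lemma~\ref{lem:uniform} gives $|v_t|\ge\ell/2$ in $E=\overline{\cC_r(X)}$.

Suppose that $v_t\ge v_t(X)+r/2$ in $E\cap\{s[v]\ge\delta\}$. Lemma~\ref{lem:A}, with $m=-L$ and $\eta=L+v_t(X)+r/2\le3L$, would then give $r/2\le C\ell^{-2}r^2$. This is false for small $e$. Arguing in the same way with $-v$, we find $Y_1,Y_2\in E$ such that
$$s[v](Y_i)\ge\delta,\qquad v_t(Y_1)<v_t(X)+r/2,\qquad v_t(Y_2)>v_t(X)-r/2.$$
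By \eqref{eq:interp}, $|Dw-Dv|\le Ce^{\alpha_0/2}$ in $E$, so $s[w](Y_i)\ge\delta/2$. We compare both time derivatives with the backward difference quotients of step $\sqrt e$. By \eqref{eq:U2},
$$|w_t(Y_i)-v_t(Y_i)|\le2\sqrt e+C\delta^{-N}e^{\alpha_0/2}\le r/2.$$
Hence $w_t(Y_1)\le v_t(X)+r$ and $w_t(Y_2)\ge v_t(X)-r$. Since $E$ is connected, the lemma follows.
\end{proof}

In the two proofs below, we fix $X_0\in Q_{3/4}$ and a small universal $e_0>0$. Subtract $u(X_0)+f(X_0)(t-t_0)$ from $u$, and apply \eqref{eq:scale} with $\mu$ large and $r=\frac18\min\{1,\mu^{\gamma/2}\}$. We may then assume that $X_0=O$, $u\in C(\overline{Q_1})$, and
\begin{equation}\label{eq:normal}
u(O)=f(O)=0,\qquad|u|\le e_0,\qquad\|f\|_{C^\nu(Q_1)}\le e_0/4.
\end{equation}
The scaling parameters depend only on the data in the theorems.

\subsection{Proof of Theorem~\ref{thm:deg}}
\begin{proof}
Take $\tau,\sigma$ from Lemma~\ref{lem:gap} and $\theta$ from Lemma~\ref{lem:stab}. Set
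$$u_k(x,t)=\tau^{-kq}u(\tau^kx,\tau^{kq}t),\qquad e_k=e_0\tau^{k\nu},\qquad d_k=(2\tau^{-q}e_k)^\theta.$$
By \eqref{eq:normal}, the source term $f_k$ of $u_k$ satisfies $|f_k|\le e_k/2$ and $[f_k]_{C^\nu}\le1$.

\smallskip
\noindent\textbf{(Step 1: Approximation at successive scales.)}
We construct $w_k\in\cA$, with parameter at most $e_k$, such that
\begin{equation}\label{eq:ind}
|u_k|\le1,\quad|u_k-w_k|\le e_k\ \text{ in }Q_1,\qquad\sup_{Q_{1/2}}|\partial_tw_k|\le\frac\sigma2+\sum_{j<k}d_j\le\sigma.
\end{equation}
We stop at the first index $K$ for which $s[w_K](O)>\sigma$, and put $K=\infty$ if there is none. For $k=0$, we use Lemma~\ref{lem:known}(iii), and compare $w_0$ with the zero function by Lemma~\ref{lem:stab}.

Suppose that $k<K$. Lemma~\ref{lem:gap} gives $|w_k-w_k(O)|\le\tau^q/2$ in $B_\tau\times(-\tau^q,0]$. Hence $|u_{k+1}|\le1/2+2\tau^{-q}e_k\le1$, and Lemma~\ref{lem:known}(iii) provides $w_{k+1}$. The function $\tau^{-q}w_k(\tau x,\tau^qt)$ belongs to $\cA$ and is within $2\tau^{-q}e_k$ of $w_{k+1}$. By Lemma~\ref{lem:stab}, whenever $2\tau^{-q}e_k\le e(\ell)$, $X\in Q_{1/2}$, and $|\partial_tw_{k+1}(X)|\ge\ell$, there is $X'\in Q_{1/2}$ with
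\begin{equation}\label{eq:chain}
|X'|\le|X|+d_k,\qquad|\partial_tw_k(X')-\partial_tw_{k+1}(X)|\le d_k.
\end{equation}
Taking $\ell=\sigma/2$ and $e_0$ small proves \eqref{eq:ind} for $k+1$.

If $K<\infty$, then $|Dw_K(O)|\ge\sigma/2$, so Lemma~\ref{lem:flat} applies to $u_K$.

\smallskip
\noindent\textbf{(Step 2: Convergence of difference quotients.)}
Put
$$\Delta(h)=\frac{u(O)-u(0,-h)}h,\qquad c_k=\partial_tw_k(O),\qquad h_k=\tau^{kq}\sqrt{e_k}.$$
By \eqref{eq:ind} and Lemma~\ref{lem:uniform},
\begin{equation}\label{eq:quot}
|\Delta(h)-c_k|\le\omega_0(\sqrt{e_k})+C\sqrt{e_k}\quad\text{for }h_{k+1}\le h\le h_k,\ k\le K.
\end{equation}
If $K<\infty$ and $h\le h_K$, then $\tau^{-Kq}\le h^{-q/(q+\nu/2)}$. Lemma~\ref{lem:flat} thus gives a universal $\alpha'>0$ such that
\begin{equation}\label{eq:quot2}
|\Delta(h)-u_t(O)|\le C(h\tau^{-Kq})^\alpha\le Ch^{\alpha'}\quad\text{for }h\le h_K.
\end{equation}

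We claim that, for every $\ell\in(0,1)$, there is $k(\ell)$ such that
\begin{equation}\label{eq:cauchy}
|c_j-c_k|\le6\ell\quad\text{whenever }k(\ell)\le k\le j\le K.
\end{equation}
Put $S_k=\sum_{i\ge k}d_i$. We take $k$ so large that $2\tau^{-q}e_k\le e(\ell)$ and $S_k+\omega_0(S_k)\le\ell$. By \eqref{eq:quot}, we may also assume that $|c_{i+1}-c_i|\le\ell$ for $k\le i<K$.

If $|c_j|\ge2\ell$, we start at $O$ and apply \eqref{eq:chain} repeatedly, from the index $j$ down to $k$. All values encountered have modulus at least $\ell$. We arrive at a point $X$ with $|X|\le S_k$ and $|\partial_tw_k(X)-c_j|\le S_k$. Hence $|c_j-c_k|\le\ell$.

If $|c_j|<2\ell\le|c_k|$, let $i<j$ be the last index with $|c_i|\ge2\ell$. Then $|c_i|<3\ell$, and the previous case gives $|c_k|<4\ell$. The remaining case $|c_j|,|c_k|<2\ell$ is trivial. This proves \eqref{eq:cauchy}.

By \eqref{eq:quot}--\eqref{eq:cauchy} and $|c_k|\le\sigma$, the quotient $\Delta(h)$ converges as $h\to0$, at a universal rate, to a universally bounded limit.

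\smallskip
\noindent\textbf{(Step 3: Conclusion.)}
For every $r\le1$, the function $u(\cdot,0)$ is within $Cr^q$ of an affine function in $B_r$. This follows from \eqref{eq:ind} if $K=\infty$ or $r\ge\bar r\tau^K$, and from Lemma~\ref{lem:flat} and $q<2$ otherwise.

We return to the original variables. Since $X_0$ was arbitrary, Campanato's characterization gives a uniform interior $C^{1,\beta}$-estimate for $u(\cdot,t)$. By Step 2, the backward difference quotients in time, which are continuous, converge uniformly in $Q_{3/4}$ at a rate $\omega_1(h)\to0$ depending only on the data. Hence $u_t$ exists and is bounded and continuous. In particular, $u$ is Lipschitz continuous in $Q_{2/3}$, and
$$|u_t(X)-u_t(Y)|\le2\omega_1(h)+C|X-Y|/h\quad\text{for }X,Y\in Q_{1/2}\text{ and small }h.$$
Choosing $h=|X-Y|^{1/2}$ gives the modulus $\omega$. Finally, \eqref{eq:interp} yields
$$|Du(x,t)-Du(x,t')|\le C\big(|t-t'|/r+r^\beta\big).$$
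We take $r$ proportional to $|t-t'|^{1/q}$ and note that $\beta/q=1/(2+\gamma)$. A covering argument shows that $u\in C^1(Q_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sing}}
\begin{proof}
If $f$ is constant, then $f=0$ after the normalization \eqref{eq:normal}. By Lemma~\ref{lem:known}(iii), $u$ is then a uniform limit of functions in $\cA$, and the bound on $u_t$ follows from \eqref{eq:U1}.

For general $f$, let $\kappa=-\gamma$, and let $\alpha$ be admissible in both Lemma~\ref{lem:uniform} and Lemma~\ref{lem:flat}. Put $a=1-\alpha\kappa/6$, and fix $\tau\le1/4$ with $3L\tau^{1-a}\le1/2$. Set
$$u_k(x,t)=\tau^{-k(1+a)}u\big(\tau^kx,\tau^{k(2+\kappa a)}t\big),\qquad e_k=e_0\tau^{k\kappa}.$$
Since $1-a(1-\kappa)\ge\kappa$, the source term of $u_k$ has $C^\nu$-norm at most $e_k/2$.

Suppose that $|u_k|\le1$ in $Q_1$, and choose $w_k\in\cA$ with $|u_k-w_k|\le e_k$. If $|Dw_k(O)|\le\tau$, then Lemma~\ref{lem:uniform} gives $|w_k-w_k(O)|\le3L\tau^2$ in $Q_\tau$. Hence $|u_{k+1}|\le1/2+2e_0\tau^{-2}\le1$ in $Q_1$. We continue until the first index $K\le\infty$ with $|Dw_K(O)|>\tau$. If $K<\infty$, then Lemma~\ref{lem:flat} applies to $u_K$, provided that $e_0$ is small.

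Given $R\in(0,1]$, let $k\le K$ be the largest index such that
$$\rho\coloneqq R\tau^{-k}\le\tau^{k\kappa/3}.$$
Then $u_k(\cdot,0)$ is within $C\rho^{2+\alpha}$ of a quadratic polynomial in $B_\rho$. For $k=K$, this follows from Lemma~\ref{lem:flat}. For $k<K$, it follows from Lemma~\ref{lem:uniform}, because the maximality of $k$ gives $e_k\le C\rho^3$. Moreover, $\tau^k\ge\rho^{3/\kappa}$, and so $R\ge\rho^{1+3/\kappa}$. Scaling back, we find a quadratic polynomial $P$ with
$$\sup_{B_R}|u(\cdot,0)-P|\le CR^2\tau^{-k(1-a)}\rho^\alpha\le CR^2\rho^{\alpha/2}\le CR^{2+\alpha'},\qquad\alpha'=\frac{\alpha\kappa}{2(\kappa+3)}.$$
Since $(1+a)/(2+\kappa a)\ge1/2$, the bounds $|u_k|\le1$ and Lemma~\ref{lem:flat} also give $|u(0,t)|\le C|t|^{1/2}$.

These estimates hold around every $X_0\in Q_{3/4}$. By Campanato's characterization, the original solution is bounded in $C^{2,\alpha'}(B_{2/3})$ uniformly for $t\in(-1/4,0]$, and it is H\"older continuous in time. Interpolation between the $L^\infty$-norm and the $C^{2,\alpha'}$-norm of $u(\cdot,t)-u(\cdot,t')$ shows that $D^2u$ is H\"older continuous in time as well.
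\end{proof}

\end{document}
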